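\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{pifont}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{mechanism}{Mechanism}

\begin{document}

\title{Implementing Arbitrary Welfare Functions in Bandwidth Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents share the links of a network, and each agent's utility is the least bandwidth she holds along her path. Plaut~\cite{plaut} stated that a nonlinear trading post Nash-implements CES welfare for every $\rho\in(-\infty,1)$, and asked whether utilitarian welfare ($\rho=1$) can be implemented. We show that on the full set of instances no mechanism succeeds for any $\rho\in(-\infty,1]$, so that statement needs an extra hypothesis. We then find the exact hypothesis, for every continuous nondecreasing welfare function. With three or more agents (two for CES welfare), a finite mechanism has only optimal pure equilibria wherever the hypothesis holds, and loses at most an $\ep$ fraction elsewhere. If some optimum gives no agent her maximum possible utility, a finite mechanism makes all mixed equilibria optimal as well. If that optimum also gives everyone positive utility, two rounds of strict dominance suffice, even for general Leontief utilities. For utilitarian welfare, no finite mechanism can strengthen mixed equilibrium to correlated equilibrium. None of our mechanisms uses payments or lotteries.
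\end{abstract}

\section{Introduction}\label{sec:intro}

A network has links of limited capacity, and several agents each want to send data along a path. An agent's utility is her sending rate, which is the smallest amount she holds of any link on her path. This model of bandwidth allocation goes back to Kelly et al.~\cite{kelly}. We study it in the form used by Plaut~\cite{plaut}: a planner wants to maximize a welfare function, but she does not know the paths and cannot charge money. A mechanism \emph{Nash-implements} the welfare function if a pure Nash equilibrium always exists and every such equilibrium is optimal.

The main theorem of~\cite{plaut} concerns the CES welfare functions $(\sum_i u_i^\rho)^{1/\rho}$. It states that for each $\rho\in(-\infty,1)$, a variant of the trading post mechanism is a Nash implementation. That paper leaves three questions open: utilitarian welfare ($\rho=1$), more general utilities, and agents who choose their paths. We give results on all three, and we allow any welfare function. First, however, the theorem itself needs a correction.

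\subsection{Satiated and starved agents}\label{sec:example}

In the trading post of~\cite{plaut}, agent $i$ places bids $b_{ij}$ subject to $\sum_j b_{ij}^{1-\rho}\le1$, and a link that attracts positive bids is divided in proportion to them. Take two links with supplies $1$ and $2$. Agent 1 needs only link 1 and agent 2 needs only link 2, so the optimal utilities are $(1,2)$. Let agent 1 bid $(b,b)$, where $2b^{1-\rho}=1$, and let agent 2 bid $(0,1)$. Agent 1 already holds all of link 1, and agent 2 cannot bid more on link 2. This is therefore an equilibrium, and its utilities $(1,2/(1+b))$ are not optimal.

So \cite[Theorem 4.1]{plaut} is false as stated. The proof of its Lemma 3.1 assumes that a higher bid always buys more, which fails for the only bidder on a link. The example says nothing against trading post on networks where every link is shared. It does point to a difficulty that all mechanisms face: an agent who is \emph{satiated}, meaning that she has her maximum possible utility, cannot be induced to release bandwidth she does not need.

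Utilitarian welfare adds a second difficulty. Its optimum may \emph{starve} an agent, that is, give her utility zero. In equilibrium such an agent gets zero whatever she does, so she has no reason to follow the intended strategy. We will see that satiation is the only obstacle to Nash implementation in bandwidth allocation. Starvation instead limits how far the solution concept can be strengthened.

\subsection{Related work}\label{sec:related}

\paragraph{Trading post and markets.}
Trading post is due to Shapley and Shubik~\cite{shapley}. For Leontief utilities, Br\^anzei, Gkatzelis and Mehta~\cite{branzei} used it to approximate Nash welfare within any factor $1-\ep$. Goel, Hulett and Plaut~\cite{goel} supported CES optima in bandwidth allocation by power-law price curves, assuming price-taking agents, and~\cite{plaut} builds on their result. The menus in Section~\ref{sec:menus} are budget surfaces of such curves. When payments are allowed, network utility maximization can be Nash-implemented; see for example~\cite{sinha}.

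\paragraph{Nash implementation.}
Maskin~\cite{maskin} showed that a monotonicity condition is necessary for Nash implementation. With three or more agents it is sufficient under no veto power, which fails here~\cite{plaut}. Moore and Repullo~\cite{moore} gave an abstract necessary and sufficient condition. Our Mechanism~\ref{mech:pure} belongs to this tradition. It combines Maskin's challenges with Saijo's idea~\cite{saijo} of having each agent report on herself and one neighbor. The main new ingredient in Sections~\ref{sec:regular} and~\ref{sec:main} is the description of exactly when monotonicity holds in this model.

\paragraph{Stronger solution concepts.}
Jackson~\cite{jackson} criticized the integer and modulo games used in general constructions, and several later mechanisms avoid them. Abreu and Matsushima~\cite{abreu} use lotteries to obtain approximate implementation by iterated strict dominance. Sj\"ostr\"om~\cite{sjostrom} and Jackson, Palfrey and Srivastava~\cite{jps} obtain exact implementation in economic environments by deleting \emph{weakly} dominated strategies. From these papers we take the plan of first making truthful self-reports dominant and then rewarding agreement with them. Finite mechanisms for exact implementation are known for rationalizability~\cite{chen21}, mixed equilibrium~\cite{chen22} and correlated equilibrium~\cite{banerjee}. They too let a self-report select a challenge, but they rely on lotteries and transfers. This difference matters, because a starved agent cannot be fined in our model (see Theorem~\ref{thm:no-ce}).

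\subsection{Our results}\label{sec:results}

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|c|c|c}
Guarantee & Instances & $\rho=-\infty$ & $\rho\in(-\infty,1)$ & $\rho=1$\\
\hline
Exact, pure Nash & all & \cmark\ \cite{plaut} & \xmark\ (Thm.~\ref{thm:impossible}) & \xmark\ (Thm.~\ref{thm:impossible})\\
Exact, pure Nash & regular & \cmark\ \cite{plaut} & \cmark\ (Thm.~\ref{thm:main}) & \cmark\ (Thm.~\ref{thm:main})\\
Exact, mixed Nash & unsatiated optimum & \cmark\ (Thm.~\ref{thm:mixed}) & \cmark\ (Thm.~\ref{thm:mixed}) & \cmark\ (Thm.~\ref{thm:mixed})\\
Exact, dominance & unsatiated optimum & \cmark\ (Cor.~\ref{cor:dominance}) & \cmark\ (Cor.~\ref{cor:dominance}) & \xmark\ (Thm.~\ref{thm:no-ce})\\
$1-\ep$, dominance & all & \cmark\ (Cor.~\ref{cor:dominance}) & \cmark\ (Cor.~\ref{cor:dominance}) & \cmark\ (Cor.~\ref{cor:dominance})
\end{tabular}
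\caption{What finite mechanisms can achieve for CES welfare in bandwidth allocation. ``Dominance'' means two rounds of deleting strictly dominated strategies.}
\label{tbl:results}
\end{table}

Table~\ref{tbl:results} specializes our results to CES welfare.

\paragraph{Nash implementation of every welfare function.}
Call a bandwidth instance \emph{regular} if it has an optimum that stays optimal when satiated agents drop links from their paths, each keeping one of her bottleneck links. In particular, an instance is regular if some optimum satiates nobody. Our main result (Theorem~\ref{thm:main}) is a mechanism for an arbitrary welfare function in which each agent sends $2m$ bits, where $m$ is the number of links. Its pure equilibria are optimal on all regular instances and within a factor $1-\ep$ on all others.

Regularity is the exact condition. On any family of instances closed under shortening paths, Nash implementation is possible if and only if every instance is regular (Corollary~\ref{cor:exact}). The theorem extends to Leontief utilities, and Theorem~\ref{thm:paths} treats agents who choose their paths.

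\paragraph{Stronger solution concepts.}
For Leontief utilities, \emph{every} allocation rule that wastes nothing, starves nobody and satiates nobody can be implemented in two rounds of strict dominance (Theorem~\ref{thm:dominance}). This gives exact CES optima for all $\rho<1$ whenever each link in use is shared, and one round is known to be impossible~\cite{plaut}. If the optimum may starve agents, a finite mechanism for bandwidth allocation still controls all mixed equilibria (Theorem~\ref{thm:mixed}), but none controls all correlated equilibria (Theorem~\ref{thm:no-ce}).

These gains have a cost. Trading post allocates each link separately, whereas our planner computes the target allocation centrally.

\medskip
Section~\ref{sec:model} sets up the model. Section~\ref{sec:regular} describes the regular instances and gives the counterexamples. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:stronger} turns to the stronger solution concepts.

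\section{Model}\label{sec:model}

There are $n\ge2$ agents, whose indices are read modulo $n$, and $m$ links with positive supplies $s=(s_1,\dots,s_m)$. A \emph{bundle} is a vector $y$ with $0\le y\le s$. An \emph{allocation} $\x=(x_1,\dots,x_n)$ is a list of bundles with $\sum_i x_i\le s$.

A \emph{type} is a nonzero vector $w\in\mathbb R^m_{\ge0}$. Its Leontief utility and its maximum possible utility are
\[
u_w(y)=\min_{j:\,w_j>0}\frac{y_j}{w_j},\qquad \kappa(w)=u_w(s).
\]
We fix a set $T$ of at least two types, no two of them proportional. This amounts to fixing the unit in which each preference is measured. In \emph{bandwidth allocation}, $T$ is the set of nonzero $0/1$ vectors, which we identify with nonempty sets of links and call paths. An \emph{instance} is a profile $\theta\in T^n$. The planner knows $n$, $s$ and $T$, but not $\theta$.

A bundle $y$ \emph{starves} type $w$ if $u_w(y)=0$, and \emph{satiates} it if $u_w(y)=\kappa(w)$. A satiated agent holds the whole supply of some link she needs. At a given instance, an allocation is \emph{unsatiated} if it satiates nobody, and \emph{interior} if it also starves nobody. It is \emph{non-wasteful} if each $x_i$ is a multiple of $\theta_i$. Replacing each $x_i$ by $u_{\theta_i}(x_i)\theta_i$ makes an allocation non-wasteful and preserves the utilities.

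\subsection{Welfare functions}

A \emph{welfare function} is a continuous nondecreasing map $\Phi:\mathbb R^n_{\ge0}\to\mathbb R$. An allocation is \emph{optimal} at $\theta$ if its utility vector maximizes $\Phi$. It is \emph{$\ep$-optimal} if there is an optimal allocation in comparison with which every agent has at least a $1-\ep$ fraction of her utility. Throughout, $\ep\in(0,1)$ is arbitrary.

The CES functions are $\Phi_\rho(u)=(\sum_i u_i^\rho)^{1/\rho}$ for $\rho\le1$, extended by continuity where a utility is zero. As usual, $\rho=0$ denotes the geometric mean and $\rho=-\infty$ the minimum. For $\rho<1$ no optimum starves an agent: the welfare would be zero if $\rho\le0$, and the marginal value of her utility would be infinite if $0<\rho<1$.

\begin{lemma}\label{lem:approx}
Every instance has a non-wasteful interior $\ep$-optimal allocation.
\end{lemma}

\begin{proof}
Let $u^*$ be an optimal utility vector. Put $t_i=(1-\ep)u_i^*+\ep\kappa(\theta_i)/(2n)$ and $x_i=t_i\theta_i$. This is feasible because $\kappa(\theta_i)\theta_i\le s$, and $0<t_i<\kappa(\theta_i)$.
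\end{proof}

\subsection{Implementation theory}

A \emph{mechanism} gives each agent a set of messages and maps each message profile to an allocation. It is \emph{finite} if the message sets are finite. It \emph{Nash-implements} $\Phi$ on a set $D$ of instances if at each $\theta\in D$ there is a pure Nash equilibrium, and all pure Nash equilibria have optimal outcomes.

When agents randomize, they maximize expected utility. A \emph{correlated equilibrium} is a distribution over message profiles under which no agent gains by applying a measurable map to her own message. A \emph{mixed Nash equilibrium} is one in which the messages are independent.

We write $\theta\to_\x\theta'$ if, for every agent $i$ and bundle $y$,
\[
u_{\theta_i}(y)\le u_{\theta_i}(x_i)\quad\Longrightarrow\quad u_{\theta'_i}(y)\le u_{\theta'_i}(x_i).
\]
A deviation from $\x$ that does not pay at $\theta$ then does not pay at $\theta'$ either. This gives Maskin's necessary condition.

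\begin{lemma}[\cite{maskin}]\label{lem:maskin}
If $\x$ is a pure Nash equilibrium outcome of a mechanism at $\theta$, and $\theta\to_\x\theta'$, then it is also one at $\theta'$.
\end{lemma}

\section{Regular instances}\label{sec:regular}

Lemma~\ref{lem:maskin} suggests the following definition.

\begin{definition}
An allocation $\x$ is \emph{robustly optimal} at $\theta$ if it is optimal at every $\theta'$ with $\theta\to_\x\theta'$, including $\theta$ itself. An instance is \emph{regular} if it has a robustly optimal allocation.
\end{definition}

Section~\ref{sec:menus} shows that a non-wasteful bundle almost determines its owner's type. Section~\ref{sec:criterion} uses this to describe the regular instances, and Section~\ref{sec:impossible} exhibits irregular ones.

\subsection{Menus}\label{sec:menus}

A \emph{menu} assigns a bundle $y(a)$ to every type $a\in T$. It is \emph{strict} if $u_a(y(a))>u_a(y(b))$ whenever $a\ne b$. In a strict menu, every type has positive utility for its own item. The next lemma places a given bundle on a strict menu that leaves part of every link free.

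\begin{lemma}\label{lem:menu}
Let $w\in T$ and $0<t<\kappa(w)$. There are a strict menu $y$ and a number $\gamma<1$ such that $y(w)=tw$ and $y(a)\le\gamma s$ for all $a\in T$.
\end{lemma}

\begin{proof}
Define the cost of a vector $v$ as $\sum_j(v_j/s_j)^p$. Since $tw_j<s_j$ for all $j$, we can choose $p\ge1$ so that $tw$ has cost $B<1$. Let $y(a)$ be the positive multiple of $a$ with cost $B$. Then $y(w)=tw$, and $y(a)\le\gamma s$ for $\gamma=B^{1/p}$.

Suppose $u_a(y(b))\ge u_a(y(a))$. Since $y(a)$ is a multiple of $a$, this means $y(b)\ge y(a)$ in every coordinate. The two bundles have equal cost, so they are equal. Hence $a$ and $b$ are proportional, and $a=b$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\x$ be non-wasteful at $\theta$, and let $\theta\to_\x\theta'$.
\begin{enumerate}
\item If $x_i$ neither starves nor satiates $\theta_i$, then $\theta'_i=\theta_i$.
\item In bandwidth allocation, if $x_i$ starves $\theta_i$, then $\theta'_i\supseteq\theta_i$.
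\item In bandwidth allocation, if $x_i$ satiates $\theta_i$, then $\theta'_i\subseteq\theta_i$ and $\kappa(\theta'_i)=\kappa(\theta_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, take a strict menu with $y(\theta_i)=x_i$. If $\theta'_i\ne\theta_i$, then $y(\theta'_i)$ is worse than $x_i$ for $\theta_i$ and better for $\theta'_i$. This contradicts $\theta\to_\x\theta'$.

For part 2, we have $x_i=0$. The bundle equal to $s$ on $\theta'_i$ and zero elsewhere has positive utility for $\theta'_i$. It must therefore have positive utility for $\theta_i$, so $\theta_i\subseteq\theta'_i$.

For part 3, the bundle $s$ is no better than $x_i$ for $\theta_i$, and so the same holds for $\theta'_i$. Thus $u_{\theta'_i}(x_i)=\kappa(\theta'_i)>0$. The left side equals $\kappa(\theta_i)$ if $\theta'_i\subseteq\theta_i$, and equals zero otherwise.
\end{proof}

\subsection{Which instances are regular}\label{sec:criterion}

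\begin{definition}
In bandwidth allocation, a \emph{contraction} of $\theta$ at $\x$ is an instance $\theta'$ such that $\theta'_i\subseteq\theta_i$ and $\kappa(\theta'_i)=\kappa(\theta_i)$ for each agent satiated by $\x$, and $\theta'_i=\theta_i$ for every other agent.
\end{definition}

A satiated agent remains satiated in a contraction $\theta'$. Hence $\x$ has the same utilities at $\theta'$ as at $\theta$, and $\theta\to_\x\theta'$. Note that $\theta$ is a contraction of itself.

\begin{theorem}\label{thm:regular}
Let $\Phi$ be any welfare function.
\begin{enumerate}
\item For any $T$, a non-wasteful interior optimum is robustly optimal.
\item A bandwidth instance $\theta$ is regular if and only if some allocation $\x$ is optimal at every contraction of $\theta$ at $\x$. In particular, $\theta$ is regular if it has an unsatiated optimum.
\end{enumerate}
\end{theorem}

\begin{proof}
In part 1, Lemma~\ref{lem:rigid} shows that $\theta\to_\x\theta'$ forces $\theta'=\theta$.

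In part 2, a robustly optimal allocation is optimal at every contraction, by the observation above. Conversely, let $\x$ be optimal at every contraction. Making $\x$ non-wasteful changes neither the contractions nor the utilities at them, so assume that it is non-wasteful. Let $\theta\to_\x\theta'$. By Lemma~\ref{lem:rigid}, $\theta'$ arises from a contraction $\theta''$ by lengthening the paths of starved agents. This step leaves the utilities of $\x$ unchanged and raises no utility in any allocation. Since $\x$ is optimal at $\theta''$, it is optimal at $\theta'$.
\end{proof}

Here are three applications to CES welfare.
\begin{enumerate}
\item Let $\rho<1$, and suppose that no link is needed by exactly one agent. Satiating an agent would starve another, so every optimum is interior. This holds for any $T$.
\item Let $\rho=1$ in bandwidth allocation, and suppose that every agent shares her path with another agent. Averaging utilities among agents with the same path gives an unsatiated optimum.
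\item For $\rho=-\infty$, every bandwidth instance is regular. Take an optimum in which all utilities equal some $t$. If it satiates agent $i$, then $\kappa(\theta_i)=t$, so no contraction allows a minimum above $t$.
\end{enumerate}

\subsection{CES welfare is not Nash-implementable on all instances}\label{sec:impossible}

\begin{theorem}\label{thm:impossible}
No mechanism Nash-implements any of the following.
\begin{enumerate}
\item $\Phi_\rho$ for any $\rho\in(-\infty,1)$, on the bandwidth instances with $n=2$ and $s=(1,2)$.
\item $\Phi_1$ on the bandwidth instances with $n=5$ and $s=(1,1,1,1)$ in which every link is needed by at least two agents.
\item $\Phi_1$ on the instances with $n=3$, $s=(1,1)$ and $T=\{w:\max_j w_j=1\}$ that have an unsatiated optimum.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we give $\theta$ and $\theta'$ in the stated set such that every optimum $\x$ at $\theta$ satisfies $\theta\to_\x\theta'$ and is not optimal at $\theta'$. Lemma~\ref{lem:maskin} then completes the proof.

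For part 1, let $\theta=(\{1,2\},\{2\})$. The constraints are $u_1\le1$ and $u_1+u_2\le2$, so the optimal utilities are $(1,1)$ and agent 1 is satiated. The contraction $\theta'=(\{1\},\{2\})$ allows the utilities $(1,2)$.

For part 2, let $\theta=(\{1,2\},\{2,3\},\{3,4\},\{2,4\},\{1,2,3,4\})$. Link 2 gives $u_1+u_2+u_4+u_5\le1$, so welfare is at most $1+u_3\le2$. Equality requires $u_3=1$, which starves agents 2, 4 and 5. So the only optimal utility vector is $(1,0,1,0,0)$. Let $\theta'$ contract the path of agent 1 to $\{1\}$. Then $(1,\frac12,\frac12,\frac12,0)$ is feasible, with welfare $\frac52$.

For part 3, let $\theta=((1,\frac12),(\frac12,1),(1,1))$. Adding the two supply constraints gives $\frac32(u_1+u_2)+2u_3\le2$, and the only optimal utility vector is $(\frac23,\frac23,0)$. Let $\theta'$ change the third type to $(1,\frac14)$. The two types are starved by the same bundles, so $\theta\to_\x\theta'$. At $\theta'$ the vector $(0,\frac67,\frac47)$ is feasible, with welfare $\frac{10}7>\frac43$. It is unsatiated, and weighting the supply constraints by $\frac67$ and $\frac47$ shows that it is optimal.
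\end{proof}

Part 2 answers the question of~\cite{plaut} about $\rho=1$ as it was posed. It also shows that shared links, which make an instance regular for $\rho<1$, are not enough for $\rho=1$. Part 3 shows that for general Leontief utilities, starvation is an obstacle in its own right.

\section{Nash-implementing every welfare function}\label{sec:main}

We now show that irregular instances are the only obstacle.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $\Phi$ and $T$ be arbitrary. There is a mechanism, in which each agent reports two types, such that:
\begin{enumerate}
\item every instance has a pure Nash equilibrium;
\item at a regular instance, every pure Nash equilibrium is optimal;
\item at any other instance, every pure Nash equilibrium is $\ep$-optimal.
\end{enumerate}
The same holds for $n=2$ and $\Phi=\Phi_\rho$, with any $T$ if $\rho<1$, and in bandwidth allocation if $\rho=1$.

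Conversely, any mechanism with a pure Nash equilibrium at an irregular instance $\theta$ has a suboptimal pure Nash equilibrium at some instance $\theta'$. In bandwidth allocation we may take $\theta'_i\subseteq\theta_i$ for all $i$.
\end{theorem}

Section~\ref{sec:mech} defines the mechanism and finds its equilibria. Section~\ref{sec:main-proof} proves the theorem, and Section~\ref{sec:paths} lets agents choose their paths.

\subsection{The mechanism}\label{sec:mech}

Fix a set $D\subseteq T^n$ and a target allocation $f(c)$ for each $c\in D$. A \emph{challenge} for agent $i$ and type $a$ at $c\in D$ is a bundle $z$ with
\[
u_{c_i}(z)\le u_{c_i}(f_i(c))\qquad\text{and}\qquad u_a(z)>u_a(f_i(c)).
\]
Thus $c\to_{f(c)}\theta$ holds exactly when no agent has a challenge for her type in $\theta$. Let $z_i(c,a)$ be a challenge if one exists, and $0$ otherwise. For $c\notin D$, put $f(c)=0$ and $z_i(c,a)=s$.

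\begin{mechanism}\label{mech:pure}
Each agent $i$ reports a type $a_i$ for herself and a type $c_{i+1}$ for agent $i+1$. Let $C=\{i:a_i\ne c_i\}$.
\begin{enumerate}
\item If $C=\emptyset$, the outcome is $f(c)$.
\item If $C=\{i\}$, agent $i$ receives $z_i(c,a_i)$ and the others receive nothing.
\item If $|C|\ge2$, each $i\in C$ with $i+1\notin C$ receives $s/n$ and the others receive nothing.
\end{enumerate}
\end{mechanism}

Agent $i$ controls whether $i$ and $i+1$ belong to $C$, and has no effect on the rest of $C$. She receives nothing whenever $i+1\in C$.

\begin{lemma}\label{lem:pure}
Suppose that $n\ge3$, or that $n=2$, $D=T^n$ and no $f(c)$ starves an agent at $c$. Then the pure Nash equilibrium outcomes of Mechanism~\ref{mech:pure} at $\theta$ are exactly the allocations $f(c)$ with $c\in D$ and $c\to_{f(c)}\theta$.
\end{lemma}

\begin{proof}
First consider a message profile with $C=\emptyset$. An agent $i$ who changes her report about $i+1$ receives nothing. If she changes only her self-report, to $a$, she receives $z_i(c,a)$. For $c\notin D$ this is always profitable. For $c\in D$, suppose $c\to_{f(c)}\theta$. Then no such deviation is profitable, because $z_i(c,a)$ is no better than $f_i(c)$ for type $c_i$. If the relation fails, some agent has a challenge for $\theta_i$. Then $\theta_i\ne c_i$, and she gains by reporting $\theta_i$.

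It remains to show that no profile with $C\ne\emptyset$ is an equilibrium.

Case 1: $n\ge3$. We find an agent $k$ who receives nothing and has $C\not\subseteq\{k,k+1\}$. If $C=\{i\}$, take $k=i+1$. If $C=\{i,i+1\}$, take $k=i-1$. Otherwise take any $k$ with $k+1\in C$. Agent $k$ can change her message so that $k\in C$ and $k+1\notin C$. Then $|C|\ge2$ and she receives $s/n$, which is a gain.

Case 2: $n=2$. Some agent $k$ has $k+1\in C$ and receives nothing. Let her copy the other agent's self-report, and let $c$ now denote the resulting reports about neighbors. If $f_k(c)$ has positive utility for $\theta_k$, she obtains it by reporting $a_k=c_k$. Otherwise $\theta_k\ne c_k$, and a small multiple of $s$ is a challenge for $\theta_k$. She then gains by reporting $a_k=\theta_k$.
\end{proof}

\subsection{Main theorem}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=T^n$. For regular $c$, let $f(c)$ be robustly optimal. For irregular $c$, take $f(c)$ from Lemma~\ref{lem:approx}.

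When $n=2$ the targets must starve nobody. This is automatic for $\rho<1$. For $\rho=1$ in bandwidth allocation, write $\kappa_i=\kappa(c_i)$, and let $K$ be the least supply of a link on both paths, with $K=\infty$ if there is none. The constraints are $u_i\le\kappa_i$ and $u_1+u_2\le K$. If $K\ge\kappa_1+\kappa_2$, every optimum has utilities $(\kappa_1,\kappa_2)$. Otherwise the utilities $K\kappa_i/(\kappa_1+\kappa_2)$ give a non-wasteful interior optimum. It is robustly optimal by Theorem~\ref{thm:regular}, and we use it as the target.

Now apply Lemma~\ref{lem:pure} at an instance $\theta$. Taking $c=\theta$ shows that an equilibrium exists. Every equilibrium outcome is some $f(c)$ with $c\to_{f(c)}\theta$. If $c$ is regular, then $f(c)$ is optimal at $\theta$ by robust optimality. If $c$ is irregular, then $f(c)$ is non-wasteful and interior, so $\theta=c$ by Lemma~\ref{lem:rigid}. In that case $\theta$ is irregular and the outcome is $\ep$-optimal. This proves parts 1--3.

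For the converse, let $\x$ be an equilibrium outcome at an irregular $\theta$. There is an instance $\theta'$ with $\theta\to_\x\theta'$ at which $\x$ is not optimal. In bandwidth allocation, Theorem~\ref{thm:regular} lets us take $\theta'$ to be a contraction. By Lemma~\ref{lem:maskin}, $\x$ is an equilibrium outcome at $\theta'$.
\end{proof}

The two directions together give an exact criterion.

\begin{corollary}\label{cor:exact}
Let $D$ be a set of bandwidth instances that is closed under replacing paths by nonempty subsets. Suppose that $n\ge3$ or that $\Phi$ is a CES function. Then $\Phi$ is Nash-implementable on $D$ if and only if every instance in $D$ is regular.
\end{corollary}

\subsection{Agents who choose their paths}\label{sec:paths}

In this subsection only, a type is a nonempty family $P$ of paths, with $u_P(y)=\max_{R\in P}\min_{j\in R}y_j$. This is the extension proposed in the conclusion of~\cite{plaut}. Lemma~\ref{lem:pure} still applies, since its proof uses only that utilities are nonnegative and that $u(\lambda s)=\lambda u(s)$ with $u(s)>0$. Let $s_{\min}=\min_j s_j$.

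\begin{theorem}\label{thm:paths}
Let $n\ge3$, let $\Phi$ be arbitrary, and let $D$ be the set of instances with an optimum in which every utility is less than $s_{\min}$. Then a finite mechanism Nash-implements $\Phi$ on $D$.
\end{theorem}

\begin{proof}
For $c\in D$, let $f(c)=\x$ be such an optimum, with utilities $t_i$. We may assume that $x_i$ equals $t_i$ on one path of $c_i$ and zero elsewhere. By Lemma~\ref{lem:pure}, it is enough to show that $\x$ is optimal at $\theta$ whenever $c\to_\x\theta$.

Let $R\in\theta_i$, and let $y$ equal $s_{\min}$ on $R$ and zero elsewhere. Then $u_{\theta_i}(y)>t_i\ge u_{\theta_i}(x_i)$, so $u_{c_i}(y)>t_i\ge0$. Hence $R$ contains a path of $c_i$. It follows that $u_{\theta_i}\le u_{c_i}$ on all bundles. Next, the bundle equal to $t_i$ on every link is no better than $x_i$ for $c_i$, so $u_{\theta_i}(x_i)\ge t_i$. Passing from $c$ to $\theta$ therefore preserves the utilities of $\x$ and raises no utility in any allocation.
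\end{proof}

With equal supplies, the hypothesis says only that some optimum is unsatiated. With unequal supplies, even an interior optimum does not ensure regularity. Let $s=(4,2)$ and $\rho\in(-\infty,1)$, and let two agents each have the single path $\{1\}$. The optimal utilities are $(2,2)$. Giving agent 1 the extra path $\{2\}$ does not change which bundles she prefers to her own, but it makes $(2,4)$ feasible.

\section{Iterated dominance, mixed equilibria, and correlated equilibria}\label{sec:stronger}

Mechanism~\ref{mech:pure} removes unwanted profiles by a cycle of deviations, as a modulo game does, and we make no claim about its mixed equilibria. In this section we use menus to give agents a direct reason to be truthful. Section~\ref{sec:dominance} handles interior targets, and Section~\ref{sec:mixed} allows starved agents. Section~\ref{sec:correlated} shows why the second guarantee has to be weaker than the first.

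\subsection{Two rounds of strict dominance}\label{sec:dominance}

\begin{theorem}\label{thm:dominance}
Let $n\ge2$ and $T$ be arbitrary, and suppose that $f(c)$ is non-wasteful and interior at every $c\in T^n$. At every instance $\theta$, exactly one message profile of Mechanism~\ref{mech:dominance} survives two rounds of deleting strictly dominated strategies. Its outcome is $f(\theta)$.
\end{theorem}

Each agent will pick from a menu determined by the others, and her report about her neighbor will only scale her pick. For each $i$ and $c$, Lemma~\ref{lem:menu} gives a strict menu $y_i^c$ with $y_i^c(c_i)=f_i(c)$, all of whose items are at most $\gamma_i(c)s$ for some $\gamma_i(c)<1$. Put $\delta(c)=(1-\max_i\gamma_i(c))/n$.

\begin{mechanism}\label{mech:dominance}
Each agent $i$ reports a type $a_i$ for herself and a type $c_{i+1}$ for agent $i+1$. Let $\hat c^{\,i}$ be $c$ with $c_{i+1}$ replaced by $a_{i+1}$. Agent $i$ receives $\lambda_i\,y_i^{(c_i,a_{-i})}(a_i)$, where
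\[
\lambda_i=\begin{cases}
1&\text{if }a_k=c_k\text{ for all }k\ne i,\\
\frac12\min\{\delta(c),\delta(\hat c^{\,i})\}&\text{if }a_{i+1}\ne c_{i+1},\\
\delta(c)&\text{otherwise.}
\end{cases}
\]
\end{mechanism}

\begin{proof}[Proof of Theorem~\ref{thm:dominance}]
We first check feasibility. Let $C=\{i:a_i\ne c_i\}$. If $C=\emptyset$, the outcome is $f(c)$. If $C=\{i\}$, then $(c_i,a_{-i})=c$, so agent $i$ receives at most $\gamma_i(c)s$ and every other agent at most $\delta(c)s$. If $|C|\ge2$, everyone receives at most $\delta(c)s$. The total never exceeds $s$.

Agent $i$'s menu depends only on the other agents' messages. Her multiplier is positive and does not depend on $a_i$. Since the menu is strict, $(\theta_i,c_{i+1})$ strictly dominates $(a_i,c_{i+1})$ for every $a_i\ne\theta_i$. After the first round, therefore, $a=\theta$.

Now fix surviving messages of the other agents. These determine $\hat c^{\,i}$. Reporting $c_{i+1}=\theta_{i+1}$ gives $\lambda_i\ge\delta(\hat c^{\,i})$, and any other report gives $\lambda_i\le\delta(\hat c^{\,i})/2$. The item is the same in both cases and has positive utility. So $(\theta_i,\theta_{i+1})$ is the unique best response to all surviving messages. It is never deleted, and the second round deletes everything else.
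\end{proof}

Let $f(c)$ be a non-wasteful interior optimum where one exists, and otherwise take it from Lemma~\ref{lem:approx}. In a finite game, correlated equilibria use only strategies that survive iterated strict dominance. We obtain the following.

\begin{corollary}\label{cor:dominance}
For all $n\ge2$, $T$ and $\Phi$, some mechanism is solvable in two rounds of strict dominance, with an outcome that is optimal at every instance with an interior optimum and $\ep$-optimal at all others. If $T$ is finite, the mechanism is finite and truthful reporting is its only correlated equilibrium.
\end{corollary}

In particular, the outcome is exactly optimal for every $\rho<1$ when no link is needed by exactly one agent. To find her best response, an agent needs only her own type and her neighbor's self-report.

The number of rounds cannot be reduced. The proof of \cite[Theorem 5.1]{plaut} gives two bandwidth instances such that, for each $\rho\in(-\infty,1]$, no strategyproof rule is optimal on both. Every link is shared in both instances, and that proof does not rely on the results about trading post.

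\subsection{Mixed equilibria when agents may be starved}\label{sec:mixed}

\begin{theorem}\label{thm:mixed}
In bandwidth allocation, for all $n\ge2$ and $\Phi$, some finite mechanism has a pure Nash equilibrium at every instance and satisfies the following. Every mixed Nash equilibrium produces a single allocation with probability one. This allocation is optimal if the instance has an unsatiated optimum, and is $\ep$-optimal otherwise.
\end{theorem}

The danger is that a starved agent misreports with small probability, which costs her nothing. We therefore let another agent raise an alarm. The alarm pays whenever a misreport is possible, and it gives the starved agent something to lose. A third agent is rewarded for penalizing false alarms.

\paragraph{Targets.}
If $c$ has an unsatiated optimum, let $f(c)$ be a non-wasteful one in which at least two agents have positive utility. Such an optimum exists. Indeed, if a non-wasteful unsatiated optimum has at most one positive utility, then no link is exhausted and we can raise all utilities slightly. If $c$ has no unsatiated optimum, take $f(c)$ from Lemma~\ref{lem:approx}. For $n=2$ all these targets are interior, and Theorem~\ref{thm:mixed} follows from Theorem~\ref{thm:dominance}. Assume from now on that $n\ge3$. For each $c$, fix distinct agents $g(c)$ and $h(c)$ with positive utility in $f(c)$.

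\paragraph{Menus.}
Fix one strict menu $d$ from Lemma~\ref{lem:menu}. If $f_i(c)\ne0$, let $y_i^c$ be a strict menu from that lemma with $y_i^c(c_i)=f_i(c)$. If $f_i(c)=0$, let $y_i^c(a)=0$ for $a\supseteq c_i$, and let $y_i^c(a)=d(a)$ for all other $a$. In this last menu, a path containing $c_i$ has utility zero for every item, because $d(a)$ is supported on $a$. Every other path strictly prefers its own item to all the rest. There are finitely many menus, so all items are at most $\gamma s$ for a single $\gamma<1$. Put $\delta=(1-\gamma)/(3n)$.

\begin{mechanism}\label{mech:mixed}
Each agent $i$ reports an instance $c^i\in T^n$ and a bit $e_i$. Her self-report is $a_i=c^i_i$. Let $\mu_i=1$ if $c^i_k=a_k$ for all $k\ne i$, and $\mu_i=0$ otherwise. The other agents' messages place her in one of three states.
\begin{enumerate}
\item \emph{Discord}: the others do not all report the same instance. She receives $\delta(1+\mu_i+e_i)\,d(a_i)$.
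\item \emph{Alarm}: the others all report $c$, $i\ne g(c)$, and $e_{g(c)}=1$. She receives $\delta(2+\mu_i-e_i)\,d(a_i)$.
\item \emph{Calm}: the others all report $c$, and $i=g(c)$ or $e_{g(c)}=0$. She receives $\frac12(1+\mu_i)\,y_i^c(a_i)$. This bundle is halved if $i=g(c)$, $e_i=1$ and $e_{h(c)}=0$.
\end{enumerate}
\end{mechanism}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Suppose two agents are calm. Since $n\ge3$, everyone then reports the same $c$. One of the two is not $g(c)$, so $e_{g(c)}=0$ and the outcome is $f(c)$. If at most one agent is calm, the total allocated is at most $(\gamma+3n\delta)s=s$. So the mechanism is feasible.

Fix an instance $\theta$. If everyone sends $(\theta,0)$, each agent stays calm whatever she does, and she already receives her best item in full. This is a pure equilibrium.

Now fix any mixed equilibrium. Call agent $i$ \emph{live} if, with positive probability, the menu she faces has an item of positive utility for her. Her state and menu do not depend on her own message, and her multiplier is positive and does not depend on $a_i$. Hence a live agent reports $a_i=\theta_i$ with probability one. An agent who faces discord or alarm with positive probability is live.

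\emph{Step 1: all agents report one fixed instance with probability one.}
If all agents are live, all self-reports are true. Every multiplier is strictly increasing in $\mu_i$, so everyone reports $\theta$.

Otherwise some agent $i$ is not live, and she is calm with probability one. There are at least two other agents, and their reports are independent and almost surely equal. So they all report a fixed $c$. Write $g=g(c)$ and $h=h(c)$. Since $i$ is not live, $f_i(c)=0$. Thus $i\notin\{g,h\}$, and her being calm means that $e_g=0$ almost surely.

Suppose that $c^i\ne c$ with positive probability. Agents $g$ and $h$ face discord on this event and are calm otherwise, so both are live. For $h$, the bit $1$ is strictly better in discord and makes no difference when she is calm. Hence $e_h=1$ almost surely. Given this, the same comparison applies to $g$, so $e_g=1$ almost surely. This is a contradiction, and so $i$ also reports $c$.

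\emph{Step 2: there is no alarm.}
Let $c$ be the common report, with $g=g(c)$ and $h=h(c)$. Suppose that $e_g=1$ with positive probability. Then $h$ is live. For her, the bit $0$ is strictly better in alarm and makes no difference when she is calm. Hence $e_h=0$ almost surely. But $g$ is always calm, and she is live because $f_g(c)\ne0$. Sending $e_g=1$ now halves her positive utility, so it is not a best response. We conclude that $e_g=0$ and that the outcome is $f(c)$, almost surely.

\emph{Step 3: the outcome has the claimed welfare.}
A live agent has $\theta_i=c_i$. Any other agent has $f_i(c)=0$ and $\theta_i\supseteq c_i$. Passing from $c$ to $\theta$ thus preserves the utilities of $f(c)$ and raises no utility in any allocation. If $c$ has an unsatiated optimum, it follows that $f(c)$ is optimal at $\theta$. If it has none, then $f(c)$ is interior, so $\theta=c$. In that case $\theta$ has no unsatiated optimum and the outcome is $\ep$-optimal.
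\end{proof}

\subsection{Correlated equilibria}\label{sec:correlated}

For utilitarian welfare, Theorem~\ref{thm:mixed} cannot be extended to correlated equilibria, and hence not to iterated strict dominance.

\begin{theorem}\label{thm:no-ce}
For $\Phi_1$, there are two bandwidth instances with four agents and four unit links, each with an unsatiated optimum, such that every finite mechanism has a suboptimal correlated equilibrium at one of them.
\end{theorem}

The proof applies the duality argument of Nau and McCardle~\cite{nau} and Myerson's dual reduction~\cite{myerson}; see also~\cite{viossat}. We include the steps that we need.

\begin{proof}
Let $\theta=(\{1,2\},\{2,3,4\},\{1,3\},\{1,2,3,4\})$, and let $\theta'$ change the last path to $\{1,4\}$. At $\theta$, adding the constraints for links 1--3 gives $2(u_1+u_2+u_3)+3u_4\le3$. The only optimal utility vector is $(\frac12,\frac12,\frac12,0)$, so every optimum gives all of link 1 to agents 1 and 3. At $\theta'$, the vector $(\frac13,\frac23,\frac13,\frac13)$ is feasible with welfare $\frac53$. Weighting the four link constraints by $\frac23,\frac13,\frac13,\frac13$ shows that it is optimal.

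Take a finite mechanism whose correlated equilibria at $\theta$ all have optimal outcomes with probability one. Let $U_k(q)$ be agent $k$'s utility at $\theta$ under the message profile $q$. Let $B$ be the set of profiles whose outcome is not optimal at $\theta$.

The correlated equilibrium inequalities are linear and homogeneous, and every nonnegative solution of them vanishes on $B$. By Farkas' lemma, there are numbers $\alpha_k(q'_k\mid q_k)\ge0$ and $\eta>0$ such that
\begin{equation}\label{eq:dual}
\sum_k\sum_{q'_k}\alpha_k(q'_k\mid q_k)\bigl(U_k(q'_k,q_{-k})-U_k(q)\bigr)\ \ge\ \eta\,\mathbf 1_B(q)\qquad\text{for all }q.
\end{equation}
After scaling all these numbers down and adjusting the entries $\alpha_k(q_k\mid q_k)$, we may assume that each $\alpha_k$ is the transition matrix of a Markov chain.

Restrict each agent $k$ to the stationary distributions of $\alpha_k$. These form a nonempty compact convex set, so the restricted game has an equilibrium $\pi$ by Kakutani's theorem. Let $V_k(q_k)$ be the expected utility of the message $q_k$ against $\pi_{-k}$. Fix $k$ and $q_k$, and average \eqref{eq:dual} over $\pi_{-k}$. The terms of the other agents vanish by stationarity, leaving
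\begin{equation}\label{eq:reduced}
\sum_{q'_k}\alpha_k(q'_k\mid q_k)V_k(q'_k)-V_k(q_k)\ \ge\ \eta\Pr_{q_{-k}\sim\pi_{-k}}\bigl[(q_k,q_{-k})\in B\bigr].
\end{equation}
So the expectation of $V_k$ never decreases along the chain $\alpha_k$. Start the chain at a maximizer of $V_k$. Its time averages converge to a stationary distribution whose value is $\max V_k$. Thus the restriction costs agent $k$ nothing, and $\pi$ is a mixed Nash equilibrium of the whole game at $\theta$.

By assumption the outcome of $\pi$ is optimal, so agent 4 has utility zero. She is best responding, so $V_4$ is identically zero. By \eqref{eq:reduced}, \emph{every} message she can send against $\pi_{-4}$ almost surely produces an optimum of $\theta$. She therefore cannot obtain any of link 1, and all her messages give her utility zero at $\theta'$ as well. The other agents' types are unchanged. Hence $\pi$ is also an equilibrium at $\theta'$, where its welfare is $\frac32<\frac53$.
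\end{proof}

Finiteness is essential in Theorem~\ref{thm:no-ce}. If we accept a device equivalent to the integer game in~\cite{maskin}, all regular instances can be handled.

\begin{theorem}\label{thm:infinite}
In bandwidth allocation with $n\ge3$ and any $\Phi$, some infinite mechanism has a pure Nash equilibrium at every instance, and its correlated equilibria are almost surely optimal at regular instances and $\ep$-optimal at the others.
\end{theorem}

\begin{proof}
Take $f$ and $z_i$ as in the proof of Theorem~\ref{thm:main}. A slightly shrunken challenge is still a challenge, so we may assume that all $z_i(c,a)\le\gamma s$ for some $\gamma<1$. Agent $i$ sends $(c^i,a_i,r_i)\in T^n\times T\times(0,1)$. She \emph{endorses} $c$ if $c^i=c$ and she has no challenge for type $a_i$ at $c$. If everyone endorses the same $c$, the outcome is $f(c)$. Otherwise, agent $i$ receives $z_i(c,a_i)$ if all the others endorse a common $c$, and receives $r_i(1-\gamma)s/n$ if they do not. Since $n\ge3$, the first alternative applies to at most one agent, so the outcome is feasible.

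The messages $(\theta,\theta_i,\frac12)$ form a pure equilibrium at $\theta$. In a correlated equilibrium, no agent meets the second alternative with positive probability, since she would gain by replacing $r_i$ with $(1+r_i)/2$. So almost surely everyone endorses a common $c$, which each agent can read from her own message. If she had a challenge for $\theta_i$ with positive probability, she would gain by sending $a_i=\theta_i$ on that event. Hence $c\to_{f(c)}\theta$ almost surely, and we conclude as in Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion and future work}

In bandwidth allocation, exact Nash implementation fails only because satiated agents can hold links that others would use. Wherever this causes no loss, any welfare function can be implemented with three or more agents, and utilitarian welfare can be implemented with two as well. Elsewhere the loss can be made arbitrarily small.

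Two questions remain open. First, we do not know whether a \emph{finite} mechanism can make all \emph{mixed} equilibria optimal at \emph{every} regular instance. Theorems~\ref{thm:main}, \ref{thm:mixed} and~\ref{thm:infinite} each achieve two of these three properties.

Second, our mechanisms are centralized. A trading post in which every agent can secure positive utility cannot maximize utilitarian welfare, since that objective may require starving someone. It would be interesting to know whether some other mechanism that works link by link can do so on the regular instances.

\end{document}
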